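\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\PP{\mathbf{P}}

\begin{document}
\title[A dimension-free Landau theorem]
{A dimension-free Landau theorem for holomorphic curves omitting hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the supremum of the Fubini--Study derivative $f^\#(0)$ over all holomorphic discs omitting $2n+1$ given hyperplanes in general position in $\PP^n$. Cherry and Eremenko proved that $K\le C_nGG^\#$, where $G$ and $G^\#$ are explicit functions of the hyperplanes and $\log C_n$ has order $n\log n$. We prove that $G/1500\le K\le 17{,}000\,\kappa G$, where $1\le\kappa\le G^\#$. When the coordinate hyperplanes are among those omitted, $\kappa=1$, so $K$ is determined up to an absolute factor in every dimension.

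We also give an estimate for $q$ omitted hyperplanes which, for typical hyperplanes, improves as $q$ increases.
\end{abstract}
\maketitle

\section{Introduction}

For a holomorphic curve $f=[f_0:\ldots:f_n]$ in $\PP^n$, let
$$
f^\#=\frac{\|f\wedge f'\|}{\|f\|^2}
$$
be its Fubini--Study derivative. Given finitely many hyperplanes, we write $K$ for the supremum of $f^\#(0)$ over the holomorphic maps of the unit disc that omit them. Thus $1/K$ is the infimum of the ratio of the Kobayashi--Royden metric of their complement to the Fubini--Study metric. Dufresnoy \cite{Duf} showed that $K$ is finite for $2n+1$ hyperplanes in general position. We are concerned with its size.

Let $H_0,\ldots,H_{2n}$ be such hyperplanes. We identify each with a defining linear form whose coefficient vector has norm $1$. For a set $S$ of $n+1$ indices, let $\lambda_0(S)\le\ldots\le\lambda_n(S)$ be the eigenvalues of the Gram matrix of the $H_j$, $j\in S$. Put
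$$
G=\max_S\,\log\frac{n+1}{\lambda_0(S)},\qquad
G^\#=\min_S\frac{\lambda_n(S)}{\sqrt{\lambda_0(S)\lambda_1(S)}}.
$$
The main theorem of Cherry and Eremenko \cite{CE} is the estimate
\begin{equation}\label{CEbound}
K\le12{,}672\,(2.6\cdot10^7\log B+10^8)^{6(4\log B+20)}GG^\#,
\qquad B=\binom{2n+1}{n+1}.
\end{equation}
(Their maximum defining $G$ also includes $\log\lambda_n(S)$. This changes nothing, since $\lambda_0\le1$ and $\lambda_n\le n+1$.) The coefficient of $GG^\#$ exceeds $10^{1000}$ for $n=1$, and its logarithm grows like $n\log n$. In \cite[\S8]{CE} they ask whether any dependence on $n$ is needed besides that implicit in $G$. They also ask for an estimate that improves when more hyperplanes are omitted.

Let $\kappa$ be the least number for which there are weights $t_j\ge0$ with
\begin{equation}\label{kappa}
\|x\|^2\le\sum_jt_j^2|H_j(x)|^2\le\kappa^2\|x\|^2,\qquad x\in\C^{n+1}.
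\end{equation}
Equal weights on a set $S$ give $\kappa^2\le\lambda_n(S)/\lambda_0(S)$. Hence
\begin{equation}\label{kappabounds}
1\le\kappa\le G^\#\qquad\text{and}\qquad\kappa\le e^{G/2}.
\end{equation}
Our main result is the following.

\begin{theorem*}
For every $n\ge1$ and every $2n+1$ hyperplanes in general position in $\PP^n$,
$$
\frac{G}{1500}\le K\le17{,}000\,\kappa G\le17{,}000\,GG^\#.
$$
\end{theorem*}

The upper bound answers the first question: no further dependence on $n$ is needed. The lower bound holds for each individual configuration. As in Landau's theorem, where $0$ and $\infty$ are omitted, one can always choose coordinates in which $n+1$ of the hyperplanes are the coordinate hyperplanes. In such coordinates $\kappa=1$, and $K$ is comparable to $G$ with absolute constants. When $\kappa$ is large we do not determine the order of $K$ for each configuration, but we show that the order $\kappa G$ is attained. The numerical constants are not claimed to be optimal.

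For the second question, Theorem~\ref{manythm} gives a bound for any number $q$ of hyperplanes, with a constant independent of $n$ and $q$. We deduce that $q\ge2n+1$ random hyperplanes satisfy
$$
K\le C\,\frac{\sqrt{nq\log(q/n)}}{q-2n}
$$
with probability at least $1-e^{-n}$, where $C$ is absolute. This has the right order both for $q=2n+1$ and for fixed $n$ as $q\to\infty$.

For $n=1$, sharp forms of Landau's theorem are due to Hempel \cite{Hem} and Jenkins \cite{Jen}; see \cite{KR} for omitted roots of unity. Cowen \cite{Cow} treated $2^n+1$ hyperplanes using negative curvature. Recently Eremenko, Xu and Zhang \cite{EXZ} identified the directions in which the Kobayashi--Royden metric of a smooth subvariety of a torus vanishes. We know of no earlier improvement of \eqref{CEbound} in general dimension. The lower bounds in \cite[\S8]{CE} concern two families of examples with $n=1$.

Our upper bound starts from the same observation as \cite{CE}, which goes back to Eremenko and Sodin \cite{ES,Ere}: at each point, more than half of the harmonic functions $\log|H_j\circ f|$ are close to $\log\|f\|$. In \cite{CE} the pigeonhole principle selects one such majority, and this is the source of $B$. We use instead that any two majorities intersect, and we average over pairs of indices. The lower bound uses only discs lying in projective lines, together with an exchange argument for bases.

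Section~\ref{linsec} contains the linear algebra. Section~\ref{derivsec} bounds the derivative of a curve by its characteristic. Sections~\ref{levelsec} and~\ref{majsec} contain the potential theory for the upper bound, and Sections~\ref{linesec} and~\ref{exchsec} prove the lower bound. The Landau theorems are assembled in Section~\ref{mainsec}.

\section{Norms and Volumes}\label{linsec}

\begin{prop}\label{normprop}
Let $A:\C^{n+1}\to\C^q$ be linear with $\|x\|\le\|Ax\|\le\kappa\|x\|$. Then $f^\#\le\kappa\,(Af)^\#$ for every holomorphic curve $f$.
\end{prop}

\begin{proof}
We have $f^\#=\operatorname{dist}(f',\C f)/\|f\|$. Applying $A$ does not decrease the numerator, and it multiplies the denominator by at most $\kappa$.
\end{proof}

For a set $A$ of indices, let $V(A)=\|\bigwedge_{j\in A}H_j\|\le1$, with $V(\emptyset)=1$. Let $\delta(k,A)$ be the distance from $H_k$ to the span of the $H_j$, $j\in A$. We write $A+k$ and $A-k$ for adding and removing an index, and $Aab$ for $A+a+b$. For $k\notin A$ we have $V(A+k)=\delta(k,A)V(A)$. If $|I|=n$, let $p_I$ be a unit vector at which all $H_i$, $i\in I$, vanish. Then $\delta(k,I)=|H_k(p_I)|$.

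\begin{prop}\label{volprop}
\textup{(a)} If $|A|\le n-1$ and $a,b,c,d\notin A$ are distinct, then each of
$$
V(Aab)V(Acd),\qquad V(Aac)V(Abd),\qquad V(Aad)V(Abc)
$$
is at most the sum of the other two.

\textup{(b)} If $|J|=n$ and $b\notin J$, then $V(J)\le(n+1)V(J-j+b)$ for some $j\in J$.
\end{prop}

\begin{proof}
(a) Project onto the orthogonal complement of the $H_j$, $j\in A$, and normalize the four projected vectors. This multiplies the three numbers by a common factor. For unit vectors, $\sqrt2\,\|x\wedge y\|$ is the Hilbert--Schmidt distance between $xx^*$ and $yy^*$. So the claim is Ptolemy's inequality in a Euclidean space.

(b) Write $H_j=c_jH_b+H_j'$ with $H_j'\perp H_b$ and $|c_j|\le1$. Expanding $\bigwedge_{j\in J}H_j$ gives one term of norm $|c_j|V(J-j+b)$ for each $j$, and one further term of norm $V(J+b)$. The latter is at most $V(J-j+b)$ for every $j$.
\end{proof}

\section{From the Characteristic to the Derivative}\label{derivsec}

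For a continuous function $v$ on $|z|\le r$, put
$$
T(r,v)=\int_0^{2\pi}v(re^{i\theta})\frac{d\theta}{2\pi}-v(0).
$$
If $v$ is subharmonic, Jensen's formula reads
\begin{equation}\label{jensen}
T(r,v)=\frac1{2\pi}\int_{|z|<r}\log\frac r{|z|}\,\Delta v.
\end{equation}
If $v-\tilde v$ takes values in an interval of length $\gamma$, then $|T(r,v)-T(r,\tilde v)|\le\gamma$.

The next result is a variant of \cite[Th.~4.2]{CE} in which the number of coordinates does not appear.

\begin{prop}\label{derivprop}
Let $g=(g_1,\ldots,g_q)$, where each $g_j$ is holomorphic and zero free on $|z|\le r$. Then
$$
g^\#(0)\le\frac{1+2T(r,\log\|g\|)}{r}.
$$
\end{prop}

\begin{proof}
Assume $r=1$ and write $T=T(1,\log\|g\|)$. Dividing $g$ by a zero free holomorphic function changes neither side, so we may assume $\|g\|=1$ on the unit circle. Let $w_j=\log|g_j/g_j(0)|^2$. Its mean on the circle is $0$, so the mean $y_j$ of $e^{w_j}$ is at least $1$. Its first Fourier coefficient is $g_j'(0)/g_j(0)$. Hence, for a suitable $\theta_j$, Jensen's inequality gives
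$$
\left|\frac{g_j'(0)}{g_j(0)}\right|
=\int_0^{2\pi}w_j(e^{i\theta})\bigl(1+\cos(\theta-\theta_j)\bigr)\frac{d\theta}{2\pi}
\le\log(2y_j)\le1+\log y_j.
$$
The weights $\omega_j=|g_j(0)|^2/\|g(0)\|^2$ have sum $1$, and $\sum\omega_jy_j=\|g(0)\|^{-2}=e^{2T}$. Since $(1+\log y)^2$ is concave for $y\ge1$,
$$
g^\#(0)^2\le\frac{\|g'(0)\|^2}{\|g(0)\|^2}
\le\sum_j\omega_j(1+\log y_j)^2\le(1+2T)^2.
$$
\end{proof}

\section{Level Curves of Harmonic Functions}\label{levelsec}

If $w$ is harmonic and nonconstant, the Laplacian of $w^+=\max(w,0)$ is the measure $|\nabla w|\,ds$ on the curve $w=0$. We estimate the part of this measure on which the gradient is small. The last step of the proof imitates the Ahlfors--Shimizu form of the first main theorem.

\begin{lemma}\label{levellemma}
Let $w$ be harmonic on $|z|\le1$, let $M>0$, and let $L$ be the mean of $\log^+(|\nabla w|/M)$ on the unit circle. Then
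$$
\frac1{2\pi}\int_{\{|z|<1,\ |\nabla w|\le M\}}\log\frac1{|z|}\,\Delta w^+
\le\frac M2\left(1+\sqrt{L/2}\right).
$$
\end{lemma}

\begin{proof}
We may assume that $M=1$ and that $w$ is nonconstant. Put $\ell=\log(1/|z|)$ and $\phi=w_x-iw_y$. Then $\phi$ is holomorphic and $|\phi|=|\nabla w|$. Let $\psi=|\phi'|/|\phi|^2$ where $|\phi|>1$, and $\psi=0$ elsewhere. The Lipschitz vector field
$$
X=\min(1,|\phi|^{-2})\nabla w
$$
satisfies $|X|\le1$, and $|\operatorname{div}X|\le2\psi$ almost everywhere. It is normal to the curve $w=0$, and it equals $\nabla w$ where $|\nabla w|\le1$.

Apply the divergence theorem to $\ell X$ on the two parts $w>0$ and $w<0$ of the disc. The unit circle contributes nothing, and the contribution of a small circle about $0$ tends to zero. Since $\int\ell\,dA=\pi/2$, we get
\begin{equation}\label{flux}
2\int_{w=0}\ell|X|\,ds\le\int_{|z|<1}\left(\frac1{|z|}+2\ell\psi\right)dA
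\le2\pi+2\left(\frac\pi2\int_{|z|<1}\ell\psi^2dA\right)^{1/2}.
\end{equation}
Let $\Phi(\zeta)=\log|\zeta|+1/(2|\zeta|^2)$ for $|\zeta|\ge1$, and $\Phi(\zeta)=1/2$ for $|\zeta|\le1$. This function is $C^{1,1}$, and $0\le\Phi(\zeta)-1/2\le\log^+|\zeta|$. Also $\Delta(\Phi\circ\phi)=2\psi^2$. By \eqref{jensen},
$$
\int_{|z|<1}\ell\psi^2dA=\pi T(1,\Phi\circ\phi)\le\pi L.
$$
Insert this in \eqref{flux} and divide by $4\pi$.
\end{proof}

\section{Majorities of Harmonic Functions}\label{majsec}

\begin{theorem}\label{majthm}
Let $u_1,\ldots,u_q$ be harmonic on $|z|<1$, let $m=\max u_j$, and let $\gamma>0$. Suppose that at every point $u_j\ge m-\gamma$ for more than $q/2$ indices $j$. Then
$$
T(1/2,m)\le8000\,\gamma.
$$
\end{theorem}

The majority must be strict, as the two functions $\pm R\operatorname{Re}z$ with $R$ large show.

\begin{proof}
By scaling and dilation, assume that $\gamma=1$ and that the $u_j$ are harmonic on the closed disc. Put
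$$
v_j=m-u_j,\qquad E_j=\{v_j\le1\},\qquad\sigma=\sup_\varphi T(1/2,m\circ\varphi),
$$
where $\varphi$ runs over the automorphisms of the disc. As $m$ is bounded, $\sigma$ is finite. Suppose that $\sigma\ge8000$. We shall derive a contradiction. The functions $u_j\circ\varphi$ satisfy the same hypotheses with the same $\sigma$, so estimates at the origin transfer to other points.

\smallskip
\emph{Step 1: gradient estimates.} Let $h$ be the Poisson integral of $m$ in $|z|<1/2$, and let $s=h(0)-m(0)\in[0,\sigma]$. The functions $P_j(\zeta)=(h-u_j)(\zeta/2)$ are harmonic for $|\zeta|<1$, and $P_j(\zeta)\ge v_j(\zeta/2)\ge0$. Hence
$$
P_j(\zeta)=P_j(0)+\operatorname{Re}\sum_{\nu\ge1}a_{j\nu}\zeta^\nu,\qquad
|a_{j\nu}|\le2P_j(0),\qquad P_j(0)=s+v_j(0).
$$
Harnack's inequality and the bound for $a_{j1}$ give
\begin{gather}
v_j(z)\le4(\sigma+v_j(z'))\qquad\text{if }
\left|\frac{z-z'}{1-\bar zz'}\right|\le0.3,\label{harnack}\\
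(1-|z|^2)|\nabla(u_j-u_k)|\le4(2\sigma+v_j+v_k).\label{crude}
\end{gather}
On $E_j\cap E_k$ there is a much better estimate:
\begin{equation}\label{fine}
(1-|z|^2)|\nabla(u_j-u_k)|\le22.8\sqrt\sigma.
\end{equation}
It suffices to prove this at $z=0$. After a rotation, $d=a_{k1}-a_{j1}\ge0$, and the left side of \eqref{fine} is $2d$. Let $t=(2\sigma)^{-1/2}<0.008$ and $\eta=2t^2/(1-t)$. Two majorities intersect, so some $E_l$ contains both $t/2$ and $-t/2$. Then $P_l(t)\le P_j(t)+1$ and $P_l(-t)\le P_k(-t)+1$. The power series now give
\begin{align*}
2s(1-\eta)&\le P_l(t)+P_l(-t)\\
&\le2+P_j(t)+P_k(-t)\le2+2(s+1)(1+\eta)-td.
\end{align*}
Thus $td\le4+(4\sigma+2)\eta\le8.04$. So $d\le11.4\sqrt\sigma$, which proves \eqref{fine}.

\smallskip
\emph{Step 2: an average of the largest functions.} Let $\Sigma_i(z)$ be the sum of the $i$ largest of the numbers $u_j(z)$. It is a maximum of harmonic functions, hence subharmonic. Put
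$$
p=\lfloor q/2\rfloor+1,\qquad U=\frac2{p(p+1)}\sum_{i=1}^p\Sigma_i.
$$
By hypothesis, $m-1\le U\le m$. We claim that, as measures,
\begin{equation}\label{pairs}
\Delta U\le\frac2{p(p+1)}\sum_{j<k}\mathbf 1_{E_j\cap E_k}\,\Delta(u_j-u_k)^+.
\end{equation}
For a set $A$ of at least $p$ indices, let $Z_A$ be the set of points that lie in $E_j$ exactly when $j\in A$. These Borel sets partition the disc. On an open neighborhood of $Z_A$, the $u_j$ with $j\in A$ exceed all the others. There
$$
\sum_{i=1}^{|A|}\Sigma_i=\sum_{j,k\in A,\ j\le k}\max(u_j,u_k).
$$
Take Laplacians, discard the nonnegative terms with $i>p$ on the left, and restrict to $Z_A$. This gives \eqref{pairs}. Since $q\le2p-1$, the sum in \eqref{pairs} has at most $2p(p+1)$ terms, so its coefficients add up to at most $4$.

\smallskip
\emph{Step 3: the contribution of one pair.} Suppose that $E_j\cap E_k$ contains a point $z_0$ with $|z_0|\le1/2$. The hyperbolic midpoint of $0$ and $z_0$ has pseudohyperbolic distance at most $2-\sqrt3<0.3$ from each. Two applications of \eqref{harnack} give $v_j(0)\le20\sigma+16\le21\sigma$. The mean of $v_j$ on $|z|=1/2$ is therefore $v_j(0)+T(1/2,m)\le22\sigma$. The same holds for $v_k$.

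Let $w(\zeta)=(u_j-u_k)(\zeta/2)$ for $|\zeta|\le1$. By \eqref{crude}, the mean of $|\nabla w|$ on $|\zeta|=1$ is at most $\frac83\cdot46\sigma<123\sigma$. By \eqref{fine}, $|\nabla w|\le M=15.2\sqrt\sigma$ whenever $\zeta/2\in E_j\cap E_k$. By concavity of the logarithm, Lemma~\ref{levellemma} applies with $L\le\log(1+8.1\sqrt\sigma)$.

Summing over the pairs by means of \eqref{jensen} and \eqref{pairs}, we obtain
$$
T(1/2,m)\le1+T(1/2,U)\le1+30.4\sqrt\sigma
\left(1+\sqrt{\tfrac12\log(1+8.1\sqrt\sigma)}\right).
$$
This also holds for every $m\circ\varphi$, so the right side is at least $\sigma$. But the right side divided by $\sigma$ is a decreasing function of $\sigma$, and it is less than $0.96$ at $\sigma=8000$. This is the required contradiction.
\end{proof}

\section{Discs in Projective Lines}\label{linesec}

In this section and the next, $H_0,\ldots,H_{2n}$ are as in the introduction, and $N=n+1$. We begin with the classical diagonal lines, which also show that the complement of $2n$ hyperplanes is not hyperbolic; see \cite[\S3.10]{Kob}.

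\begin{prop}\label{discprop}
We have $K\ge1$. For every partition of the indices into sets $I$, $J$, $\{k\}$ with $|I|=|J|=n$,
\begin{equation}\label{partition}
\delta(k,J)\le e^K\delta(k,I).
\end{equation}
For every unit vector $x$,
\begin{equation}\label{span}
\max_j|H_j(x)|\ge\frac{e^{-K}}{2N}.
\end{equation}
\end{prop}

\begin{proof}
The line $p_I+tp_J$ meets the hyperplanes only at $t=0$, $t=\infty$ and $t_0=-H_k(p_I)/H_k(p_J)$. Any three points of a sphere lie in a closed hemisphere. The opposite open hemisphere gives $K\ge1$.

For \eqref{partition} we may assume that $|t_0|=e^{-L}<1$. Choose the phase of $p_J$ so that $\langle p_I,p_J\rangle=-\cos\alpha$ with $0<\alpha\le\pi/2$. Since $\operatorname{Re}\,(2z/(1-z))>-1$ in the disc, the curve
$$
f(z)=p_I+\exp\left(\frac{2Lz}{1-z}\right)p_J
$$
omits the hyperplanes. Thus $K\ge f^\#(0)=L\sin\alpha/(1-\cos\alpha)\ge L$.

For a uniformly distributed unit vector $y$, the probability that $|H_j(y)|^2<s$ is $1-(1-s)^n\le ns$. So some unit vector $y$ has $|H_j(y)|\ge1/(2N)$ for all $j$. Let $\rho^{-1}=2N\max_j|H_j(x)|$. To prove \eqref{span} we may assume $\rho>1$. The points $y+tx$ with $|t|<\rho$ avoid the hyperplanes, and hence so does
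$$
f(z)=y-\langle y,x\rangle x+(\rho-1)zx.
$$
Here $f^\#(0)\ge\rho-1$. Therefore $\rho\le1+K\le e^K$.
\end{proof}

For $|I|=n$ put $F(I)=V(I)V(I^c)$. For a partition as above, $F(J)/F(I)=\delta(k,I)/\delta(k,J)$. So the values of $F$ on disjoint sets differ by a factor of at most $e^K$. Two $n$-sets that differ in one element are both disjoint from the complement of their union, which is again an $n$-set. Hence
\begin{equation}\label{adjacent}
F(I')\le e^{2K}F(I)\qquad\text{if }|I\cap I'|=n-1.
\end{equation}

\begin{cor}\label{crosscor}
If $|B|=n-1$ and $a,b,c,d\notin B$ are distinct, then
\begin{equation}\label{cross}
V(Bab)V(Bcd)\le4e^{4K}V(Bac)V(Bbd).
\end{equation}
Moreover, $N\le289e^{8K}$.
\end{cor}

\begin{proof}
There is nothing to prove for $n=1$. For $n\ge2$, let $A$ consist of the remaining $n-2$ indices. Let $\alpha_1,\alpha_2,\alpha_3$ and $\beta_1,\beta_2,\beta_3$ be the triples of Proposition~\ref{volprop}(a) for $A$ and for $B$. Then $\alpha_1\beta_1=F(Aab)F(Acd)$, and similarly for the other two pairings. By \eqref{adjacent}, $\alpha_i\beta_i\le e^{4K}\alpha_j\beta_j$ for all $i,j$.

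In each triple, at least two numbers are at least half the largest. Some $i$ has this property in both triples. For every $j$ it follows that
$$
\tfrac14(\max\alpha)(\max\beta)\le\alpha_i\beta_i\le e^{4K}(\max\alpha)\,\beta_j.
$$
This proves \eqref{cross}.

The line $\bigcap_{i\in B}H_i$ meets the other hyperplanes in $N+1$ distinct points. By \eqref{cross}, all their cross ratios have modulus at most $Q=4e^{4K}$. Send one point to $\infty$, and the others to a set $\{z_1,\ldots,z_N\}\subset\C$ of diameter $1$. Then $|z_i-z_j|\le Q|z_i-z_k|$ for $k\ne i$. Each $z_i$ has distance at least $1/2$ from some $z_j$, so the open discs of radius $1/(4Q)$ about the $z_i$ are disjoint. Comparing areas gives $N\le(4Q+1)^2\le289e^{8K}$.
\end{proof}

\section{An Exchange Argument}\label{exchsec}

We now turn these inequalities into a bound for $G$. The tool is the exchange of one element in a basis of extremal volume, familiar from Auerbach's lemma and from valuated matroids \cite{DW}. Put
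\begin{equation}\label{W}
W=2Ne^{4K}\le578e^{12K}\le e^{19K}.
\end{equation}
Call a set $S$ of $N$ indices a \emph{basis}. For $j\notin S$, write $H_j=\sum_{a\in S}c_{ja}H_a$. By Cramer's rule,
$$
|c_{ja}|=V(S-a+j)/V(S).
$$
For sets of indices $A\ne\emptyset$ and $D$, with $|A|\le N$ and $|D|\le n$, define
$$
s(A)=\min_{\|\xi\|=1}\Bigl\|\sum_{a\in A}\xi_aH_a\Bigr\|,\qquad
s^*(D)=\min_{\|x\|=1}\max_{j\notin D}|H_j(x)|.
$$
Neither quantity increases when the set is enlarged. For a basis, $s(S)^2=\lambda_0(S)$ is also the minimum of $\sum_{a\in S}|H_a(x)|^2$ on the unit sphere, and $V(S)\ge s(S)^N$.

\begin{lemma}\label{matrixlemma}
Let $S$ be a basis and let $\tau=\max|c_{ja}|$.

\textup{(a)} If $A\subset S$ and $D\cap S=\emptyset$, then $1/\tau\le W^2s(A)$ and $1/\tau\le W^2s^*(D)$.

\textup{(b)} There are $j_0\notin S$ and $a_0\in S$ such that $\tau|c_{j_0a_0}|\le W^3$ and
$$
\tau|c_{j_0a}|\le W^2\max_j|c_{ja}|\quad(a\in S),\qquad
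\tau|c_{ja_0}|\le W^2\max_a|c_{ja}|\quad(j\notin S).
$$
\end{lemma}

\begin{proof}
(a) The forms have norm $1$, so $N\tau\ge1$. Hence $|H_j(x)|\le N\tau\max_{a\in S}|H_a(x)|$ for all $j$. By \eqref{span}, $\max_{a\in S}|H_a(x)|\ge1/(W^2\tau)$ for every unit vector $x$. Both claims follow.

(b) Let $\tau=|c_{kb}|$ and $J=S^c$. For all $j\in J$ and $a\in S$,
\begin{equation}\label{rankone}
\tau|c_{ja}|\le W|c_{jb}|\,|c_{ka}|.
\end{equation}
This is trivial if $j=k$ or $a=b$, and otherwise it follows from \eqref{cross} with $B=S-a-b$. So it suffices to find $j_0$ and $a_0$ with $|c_{j_0b}|\le W$ and $|c_{ka_0}|\le W$.

Choose $j_0$ by Proposition~\ref{volprop}(b). By \eqref{adjacent},
$$
|c_{j_0b}|=\frac{F(J-j_0+b)}{F(J)}\cdot\frac{V(J)}{V(J-j_0+b)}\le Ne^{2K}\le W.
$$
By \eqref{span} at $p_J$, some $a_0\in S$ has $\delta(a_0,J)\ge e^{-K}/(2N)$. By \eqref{partition}, $\delta(a_0,S-a_0)\ge1/W$. Thus $|c_{ka_0}|=\delta(k,S-a_0)/\delta(a_0,S-a_0)\le W$.
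\end{proof}

\begin{theorem}\label{lowerthm}
We have $G\le1444K$.
\end{theorem}

\begin{proof}
\emph{Step 1: every basis has volume at least $W^{-5N}$.} For a basis $S$ of least volume, all $|c_{ja}|\ge1$. Lemma~\ref{matrixlemma} gives $\tau\le W^3$, and then $s(S)\ge W^{-5}$. Hence $V(S)\ge W^{-5N}$.

\smallskip
\emph{Step 2: $s(A)\ge W^{-15}$ if $1\le|A|\le N/2$.} Let $A'\supset A$ with $|A'|<N$. Choose $S$ of greatest volume among the bases containing $A'$. Then $|c_{ja}|\le1$ for all $a\in S\setminus A'$ and $j\notin S$. By Lemma~\ref{matrixlemma},
$$
\delta(j_0,A')\le\sum_{a\in S\setminus A'}|c_{j_0a}|\le NW^2/\tau\le W^5s(A).
$$
So $V(A'+j_0)\le W^5s(A)V(A')$. Starting from $A$ and repeating, we reach a basis of volume at most $(W^5s(A))^{N-|A|}$. Since $N-|A|\ge N/2$, Step~1 gives $W^5s(A)\ge W^{-10}$.

\smallskip
\emph{Step 3: $s^*(D)\ge W^{-20}$ if $|D|\le n/2$.} For $|D'|\le n$, let $\Psi(D')\le1$ be the greatest volume of a basis disjoint from $D'$. Let $D'\supset D$ with $|D'|<n$, and let $S$ attain $\Psi(D')$. For $j\notin S\cup D'$ we have $|c_{ja}|\le1$ for all $a$. Lemma~\ref{matrixlemma} then gives $|c_{ja_0}|\le W^4s^*(D)$ for these $j$.

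Let $S'$ attain $\Psi(D'+a_0)$, and write $H_{a_0}=\sum_{j\in S'}c_j'H_j$. Each basis $S'-j+a_0$ is disjoint from $D'$, so $|c_j'|\le\Psi(D')/\Psi(D'+a_0)$. Expanding in the basis $S$ and comparing coefficients of $H_{a_0}$ gives $1=\sum_{j\in S'\setminus S}c_j'c_{ja_0}$. Therefore
$$
\Psi(D'+a_0)\le W^5s^*(D)\Psi(D').
$$
Starting from $D$, we can repeat this $n-|D|\ge\lceil n/2\rceil\ge N/3$ times. Step~1 gives $W^5s^*(D)\ge W^{-15}$.

\smallskip
\emph{Step 4: conclusion.} Let $S$ be any basis. Choose a unit vector $\xi$ with $\|\sum_{a\in S}\xi_aH_a\|=s(S)$. Let $A$ consist of the $\lfloor N/2\rfloor$ indices with the largest $|\xi_a|$, and let $\mu=\max_{a\in S\setminus A}|\xi_a|$. Then $|\xi_a|\ge\mu$ for at least $\lfloor N/2\rfloor+1$ indices. By Step~3, $|H_a(p_{S^c})|\ge W^{-20}$ for at least $\lfloor n/2\rfloor+1$ indices, all of them in $S$. These two counts add up to $N+1$, so some $a\in S$ has both properties. By \eqref{partition},
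$$
s(S)\ge|\xi_a|\,\delta(a,S-a)\ge\mu e^{-K}\delta(a,S^c)\ge\mu W^{-21}.
$$
Together with Step~2, this gives
$$
W^{-15}N^{-1/2}\le\Bigl\|\sum_{a\in A}\xi_aH_a\Bigr\|\le s(S)+N\mu\le W^{22}s(S).
$$
Hence $N/\lambda_0(S)\le N^2W^{74}\le W^{76}\le e^{1444K}$, by \eqref{W}.
\end{proof}

\section{Landau Theorems}\label{mainsec}

We first prove the theorem of the introduction.

\begin{theorem}[{\textbf{Landau theorem for $2n+1$ hyperplanes}}]\label{mainthm}
For $2n+1$ hyperplanes in general position in $\PP^n$,
$$
G/1500\le K\le17{,}000\,\kappa G.
$$
Thus every holomorphic map $f$ of the unit disc that omits them satisfies
$$
f^\#(z)\le\frac{17{,}000\,\kappa G}{1-|z|^2}.
$$
\end{theorem}

The factor $\kappa$ has the right order in every dimension. Take any configuration with $\kappa=1$, a number $1\le t\le e^G$, and an omitting curve $f$ with $f^\#(0)\ge K/2$. Apply the linear map that divides $f(0)$ by $t$ and fixes its orthogonal complement. This multiplies $f^\#(0)$ by $t$. The new configuration has $\kappa'\le t$ and $G'\le G+2\log t\le3G$, while
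$$
K'\ge tK/2\ge tG'/9000\ge\kappa'G'/9000.
$$
The upper bound then shows that $\kappa'$ is comparable to $t$.

\begin{proof}
The lower bound is Theorem~\ref{lowerthm}. For the upper bound, let $f$ omit the hyperplanes, and put $u_j=\log|H_j\circ f|$ and $m=\max u_j$. Then $m\le\log\|f\|$. For any set $S$ of $n+1$ indices,
$$
\sum_{j\in S}|H_j\circ f|^2\ge\lambda_0(S)\|f\|^2\ge(n+1)e^{-G}\|f\|^2.
$$
So at each point at most $n$ of the $u_j$ are less than $\log\|f\|-G/2$. Theorem~\ref{majthm} with $\gamma=G/2$ gives $T(1/2,m)\le4000G$.

Take weights as in \eqref{kappa}, and let $g$ have the coordinates $t_jH_j\circ f$ with $t_j>0$. By \eqref{kappabounds}, $m\le\log\|g\|\le m+G$. Hence $T(1/2,\log\|g\|)\le4001G$. Since $G\ge\log2$, Propositions~\ref{normprop} and~\ref{derivprop} give
$$
f^\#(0)\le\kappa\,g^\#(0)\le2\kappa(1+8002G)\le17{,}000\,\kappa G.
$$
The estimate at other points follows by conformal invariance.
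\end{proof}

With more hyperplanes, we can ignore almost half of them at each point. In the next theorem the forms need not be normalized, distinct, or in general position.

\begin{theorem}[{\textbf{Landau theorem for $q$ hyperplanes}}]\label{manythm}
Let $H_1,\ldots,H_q$ be nonzero linear forms on $\C^{n+1}$, and let $\kappa\ge1$, $0<\varepsilon\le1$ and $0<\beta\le1/2$. Suppose that for every $x$,
$$
\|x\|^2\le\frac1q\sum_{j=1}^q|H_j(x)|^2\le\kappa^2\|x\|^2,
$$
and that $|H_j(x)|\ge\varepsilon\|x\|$ for at least $(1/2+\beta)q$ indices. Then
$$
K\le2\cdot10^6\,\kappa\log\frac{\kappa}{\varepsilon\beta}.
$$
\end{theorem}

\begin{proof}
By dilation, it suffices to treat curves $f$ that are holomorphic and omit the hyperplanes on the closed disc. Put
$$
g=q^{-1/2}(H_j\circ f)_{j=1}^q,\qquad
X_j=\frac{|H_j\circ f|^2}{\|g\|^2},\qquad
M=\sup_{|z|<1}(1-|z|^2)g^\#(z).
$$
Then $M$ is finite and $\sum X_j=q$. For $|z|\le3/4$ we have $\Delta\log X_j=-4(g^\#)^2\ge-64M^2$. Let $|z_0|\le1/2$ and $\rho=1/(4+4M)$. The function $X_j\exp(16M^2|z-z_0|^2)$ is subharmonic for $|z-z_0|\le\rho$, so
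$$
X_j(z_0)\le\frac e{\pi\rho^2}\int_{|z|<1}X_j\,dA.
$$
The average over $j$ of the right side is $16e(1+M)^2<49(1+M)^2$. After discarding fewer than $\beta q$ indices, we therefore have $X_j\le49(1+M)^2/\beta$ on $|z|\le1/2$. At each point, more than $q/2$ of the remaining indices satisfy $X_j\ge(\varepsilon/\kappa)^2$.

Let $L=\log(\kappa/(\varepsilon\beta))\ge\log2$ and $\gamma=L+2+\log(1+M)$. The remaining functions $\log|H_j\circ f|$ satisfy the hypothesis of Theorem~\ref{majthm} on $|z|<1/2$ with this $\gamma$. Their maximum minus $\log\|g\|$ takes values in an interval of length $\gamma$. Hence $T(1/4,\log\|g\|)\le8001\gamma$, and Proposition~\ref{derivprop} gives $g^\#(0)\le64{,}010\,\gamma$.

The same holds after composing $f$ with any automorphism of the disc. Thus
$$
M\le64{,}010\,\bigl(L+2+\log(1+M)\bigr).
$$
Since $\log(1+M)\le13+10^{-6}M$, we get $M\le2\cdot10^6L$. Now apply Proposition~\ref{normprop}.
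\end{proof}

Finally we show how $K$ decreases with $q$ for typical hyperplanes.

\begin{cor}\label{randomcor}
There is an absolute constant $C$ with the following property. If $q\ge2n+1$ hyperplanes in $\PP^n$ are chosen independently from the unitarily invariant distribution, then with probability at least $1-e^{-n}$,
$$
K\le C\,\frac{\sqrt{nq\log(q/n)}}{q-2n}.
$$
\end{cor}

For $q=2n+1$ this says $K\le Cn$. Shmalo \cite[Th.~1.1]{Shm} proved that the least singular value among the maximal square submatrices of a $(2n+1)\times(n+1)$ complex Gaussian matrix is $2^{-n+o(n)}$ in probability. Hence $G/n\to\log4$ in probability, and by Theorem~\ref{lowerthm} the order $n$ is exact. For fixed $n$ and $q\to\infty$, the order $\sqrt{(\log q)/q}$ is also exact. Indeed, a fixed line meets the hyperplanes in $q$ independent uniform points. By the coupon collector estimate, these miss a spherical cap with radius of that order, with probability tending to one.

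\begin{proof}
Give the $H_j$ independent standard complex Gaussian coefficients. The letters $c,C$ denote positive absolute constants. We use two standard facts. First, a $p\times d$ Gaussian matrix has norm at most $C\sqrt{p+d}$, except with probability $e^{-10(p+d)}$ \cite[Th.~4.4.5]{Ver}. Second, for $0<\eta\le1$, comparison of volumes gives a net of at most $(C/\eta)^{2n}$ unit vectors that approximates every unit vector within $\eta$, up to a unimodular factor. By the first fact we may assume
\begin{equation}\label{opnorm}
\sum_j|H_j(x)|^2\le Cq\|x\|^2\qquad\text{for all }x.
\end{equation}

Fix an integer $p$ with $n<p\le q$, and put $\eta=\exp(-Aq/(p-n))$ for a large absolute constant $A$. Suppose that $\sum_{j\in S}|H_j(x)|^2\le q\eta^2$ for some unit vector $x$ and some set $S$ of $p$ indices. By \eqref{opnorm}, this sum is at most $Cq\eta^2$ at a point of the net. For a fixed point and a fixed $S$, that has probability at most $(Cq\eta^2)^p/p!\le e^{Cq}\eta^{2p}$. The total probability is at most
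$$
2^q(C/\eta)^{2n}e^{Cq}\eta^{2p}\le e^{-10q}.
$$
Put $k=q-2n$, and exclude these events for $p=q$ and for $p=n+\lceil k/4\rceil$. The forms $e^{2A}H_j$ then satisfy the hypotheses of Theorem~\ref{manythm} with $\kappa\le C$, $\varepsilon=e^{-4Aq/k}$ and $\beta=k/(4q)$. Thus $K\le Cq/k$. This proves the corollary when $q/n$ is bounded by any fixed constant. It also shows that $K\le C$ when $q\ge3n$.

Now put $\rho^2=A_1(n/q)\log(q/n)$ for a large absolute constant $A_1$, and let $q/n$ be so large that $\rho$ is small. We claim that, outside a further event of probability $e^{-10n}$, every orthonormal pair $x,y$ admits a nonempty set $J$ of indices with
\begin{equation}\label{goodset}
\begin{gathered}
|H_j(x)|\le2\rho\quad\text{and}\quad|H_j(y)|\ge1/2\qquad(j\in J),\\
\sum_{j\in J}|H_j(v)|^2\le C|J|\,\|v\|^2\qquad(v\in\C^{n+1}).
\end{gathered}
\end{equation}
For a fixed pair, let $J_0$ be the set of $j$ with $|H_j(x)|\le\rho$ and $1\le|H_j(y)|\le2$. By Chernoff's bound, $|J_0|\ge c\rho^2q\ge n$, except with probability $e^{-c\rho^2q}$. The restrictions of the forms to $\{x,y\}^\perp$ are independent of $J_0$. So the Gaussian norm bound gives the second line of \eqref{goodset} for $J_0$, again except with probability $e^{-c\rho^2q}$.

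The orthonormal pairs have a $\rho^3$-net with at most $e^{Cn\log(q/n)}$ elements. If $A_1$ is large, these conclusions hold on the whole net, except with probability $e^{-10n}$. In passing from a pair of the net to a pair within distance $\rho^3$, at most $C\rho^4q\le|J_0|/2$ forms change one of their two values by more than $\rho$, by \eqref{opnorm}. Deleting these indices proves the claim.

Choose an omitting curve $f$ with $f^\#(0)\ge K/2$. Near $0$ write $f=x+w$, where $\|x\|=1$, $w\perp x$ and $w(0)=0$. The Fubini--Study distance from $x$ to $f$ is $\arctan\|w\|$, and $f^\#\le2K\le C$ on $|z|\le1/2$. So for an absolute $r>0$, the function $w$ is holomorphic on $|z|\le r$, with $\|w\|\le4Kr$. Write $w(r\zeta)=\sum_{\nu\ge1}w_\nu\zeta^\nu$. Then $b=\|w_1\|\ge Kr/2$ and $\|w_\nu\|\le8b$.

Apply \eqref{goodset} to $x$ and $y=w_1/b$. The average of $|H_j(w_\nu)|$ over $J$ is at most $Cb$. Hence, for a small absolute $s>0$, some $j\in J$ satisfies
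$$
\sum_{\nu\ge2}s^\nu|H_j(w_\nu)|\le sb/4,\qquad s|H_j(w_1)|\ge sb/2.
$$
Since $H_j\circ f$ has no zeros, Rouch\'e's theorem on $|\zeta|=s$ forces $sb/4\le|H_j(x)|\le2\rho$. Thus $K\le C\rho$, which completes the proof.
\end{proof}

\end{document}
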